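\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tcolorbox,hyperref}
\numberwithin{equation}{section}
\newcommand{\rd}{{\rm d}}
\newcommand{\cO}{{\cal O}}
\newcommand{\eqx}{e^{\vec q\cdot\vec x}}
\newtcolorbox{result}{colframe=white,arc=0pt,colback=black!4}

\title{\bf Exceptional scalar wavefunctions\\ from the consistency of soft limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the tree-level flat space wavefunctions of the Dirac--Born--Infeld and special galileon theories are fixed, at all multiplicity, by the mutual consistency of their soft limits. We first give the complete soft theorems of both theories in closed form, including the temporal soft theorems of the special galileon, which had been left open. We then prove a converse. If a wavefunction has smooth double soft limits and obeys \emph{some} nondegenerate local soft theorem with the appropriate power counting and shift symmetries, then it belongs to one of these two theories. No ansatz for the poles, cutting rule or scattering amplitude is required, and the form of the soft theorem is itself an output. The consistency condition is an algebraic recursion relation for the wavefunction. The analogous statement for the nonlinear sigma model is false.
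\end{abstract}

\tableofcontents

\section{Introduction}

Scattering amplitudes are often determined by much less information than goes into computing them. The nonlinear sigma model (NLSM), Dirac--Born--Infeld (DBI) theory and the special galileon are good examples. Their amplitudes vanish in the soft limit as $\cO(k^\sigma)$, with $\sigma=1,2,3$ respectively, and together with factorization this fixes the tree-level $S$-matrix~\cite{CKNT,CKNST}. Given a suitable ansatz for the poles, even factorization can be traded for soft behavior~\cite{ART,Rodina}.

Bittermann and Joyce~\cite{BJ} brought this program to the flat space wavefunction. They found that Adler zeroes are replaced by soft theorems, and used these to construct wavefunction coefficients, explicitly through six points. All of their constructions take the singularities and cuts of the wavefunction as input. One version also uses the scattering amplitude. The other uses the full soft theorem, whose temporal part has to be computed from the action. They carried out this second version for the NLSM and DBI, and left the temporal soft theorems of the special galileon undetermined.

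Since then, soft theorems for time-dependent symmetries have been developed for correlators~\cite{Hui}, and the soft behavior of exceptional theories has been studied in de Sitter space~\cite{ALM,Du}. The NLSM wavefunction and its soft limit are now known at all multiplicity~\cite{delta}. Uniqueness without unitarity has been obtained for wavefunctions with polynomial interactions, using hidden zeroes~\cite{LiRodina}. To our knowledge, the inputs needed for the DBI and special galileon wavefunctions have remained those of~\cite{BJ}.

In this paper we remove most of these inputs. It is well known that two soft limits probe the commutator of broken symmetries~\cite{ACK}. In DBI and the special galileon, one such commutator is a time translation. This acts on a wavefunction coefficient through the total energy $E$, which does not vanish as it does for an amplitude. The requirement that two soft limits of $\psi_{n+2}$ commute is therefore an equation that can be solved for all of $\psi_n$. It is strong enough to determine the soft theorem as well.

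\paragraph{Summary:} The following results hold at tree level, at all multiplicity, in any number $d\geq2$ of spatial dimensions.
\begin{itemize}
\item We derive the complete special galileon soft theorem~\eqref{galsoft}, which gives every term through second order in the soft momentum. We also put the DBI soft theorem in the closed form~\eqref{dbisoft}.
\item We classify the wavefunctions that satisfy the four assumptions of Section~\ref{sec:assume}. The only solutions are DBI and the special galileon. We do not assume an action, Lorentz invariance, the field-dependent part of the symmetry, or any property of the wavefunction at complex momenta.
\item We write the consistency condition as the recursion relations~\eqref{dbirec} and~\eqref{galrec}, which involve no contour integrals. The total and partial energy poles follow from them.
\item We show by example that soft theorems do not determine the NLSM wavefunction, and that spatial soft theorems do not determine that of DBI.
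\end{itemize}

\paragraph{Outline:} Section~\ref{sec:soft} derives the soft theorems, Section~\ref{sec:boot} proves the converse, and Section~\ref{sec:rec} gives the recursion relations. We conclude in Section~\ref{sec:concl}. Appendix~\ref{app} verifies the conservation law behind the special galileon soft theorem.

\paragraph{Conventions \& Notation:} Energies are $p_a=|\vec p_a|$, their sum is $E$, and $P_a\cdot P_b=\vec p_a\cdot\vec p_b-p_ap_b$. For a set of legs $A$, we write $\vec p_A=\sum_{a\in A}\vec p_a$, and $G_A$ is the Gram determinant $\det(\vec p_a\cdot\vec p_b)_{a,b\in A}$. A hat, as in $\hat a\hat b$, denotes the set of all hard legs except those shown. The soft momentum is $\vec k$, and we abbreviate
\begin{equation}
\vec q=-i\vec k\,,\qquad \vec q^{\,2}=-k^2\,,\qquad u=\vec q\cdot\nabla\phi\,.
\end{equation}
An unadorned integral is over space. The coupling $g$ equals $1/f^4$ for DBI and $1/f^6$ for the special galileon in the notation of~\cite{BJ}.

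\section{Soft theorems at all multiplicity}\label{sec:soft}

We begin with the direct problem of finding the soft theorems of the two theories. It is efficient to collect all the spatial and temporal charges into a single object that is approximately conserved at small $k$.

\subsection{The tree-level wavefunction}

Continue to Euclidean time $\tau\geq0$ by $t=i\tau$, and denote $\partial_\tau$ by a prime. At tree level, $W=\log\Psi$ is minus the Euclidean action of the solution that has a given profile at $\tau=0$ and decays as $\tau\to\infty$. As explained in~\cite{BJ}, the action must be written with at most one time derivative per field. The Euclidean momentum $J=\partial{\cal L}/\partial\phi'$ then satisfies $J=\delta W/\delta\phi$ at $\tau=0$.

To extract wavefunction coefficients, take the boundary profile to be $\phi=\sum_a\epsilon_ae^{-i\vec p_a\cdot\vec x}$. For any density $F$, let $[F]_B$ be the coefficient of $e^{-i\vec p_B\cdot\vec x}\prod_{a\in B}\epsilon_a$ in $F$. The bracket of a product is a sum over the ways of distributing the legs among its factors. In particular,
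\begin{equation}
J_B\equiv[J]_B=\psi_{|B|+1}\big(-\vec p_B,\{\vec p_a\}_{a\in B}\big)\,,\qquad J_a=\psi_2(p_a)=-p_a\,.
\end{equation}
Our theories are even in $\phi$, so $|B|$ is odd. In the bulk, $[\phi]_B$ and $[J]_B$ are bounded by a polynomial in $\tau$ times $e^{-|\vec p_B|\tau}$. This follows by iterating the equation of motion and using the triangle inequality. We call the hard momenta \emph{generic} if no nonempty proper subset of them sums to zero.

\subsection{Approximately conserved charges}\label{sec:charges}

Consider a functional
\begin{equation}
Y=\int\eqx\,\big(J+k\phi+R\big)\,.
\end{equation}
The \emph{kernel} $R$ starts at cubic order in the fields. At each order it is a polynomial in $k$, $\vec q$, $\phi$, $J$ and their spatial derivatives. In the free theory with $R=0$, the quantity $e^{-k\tau}Y$ is exactly conserved. Suppose that in the interacting theory
\begin{equation}\label{approx}
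Y'-kY=\cO(k^\sigma)\,,
\end{equation}
meaning that the right side is the integral of $\eqx$ times a local density with at least $\sigma$ explicit factors of $k$ or $\vec q$. Integrating in time gives
\begin{equation}
Y(0)=-\int_0^\infty\rd\tau\,e^{-k\tau}\,(Y'-kY)\,.
\end{equation}
The integrand is at least cubic in the fields, so each of its factors carries a proper subset of the hard momenta. For generic momenta it therefore decays at a rate that stays positive as $k\to0$. Hence $Y(0)=\cO(k^\sigma)$, which for $m\geq3$ hard legs reads
\begin{result}
\begin{equation}\label{soft}
\psi_{m+1}(\vec k,\vec p_1,\dots,\vec p_m)=-[R]_{1\cdots m}+\cO(k^\sigma)\,.
\end{equation}
\end{result}
\noindent The right side is a sum of polynomials times products of lower-point coefficients. We call~\eqref{soft} a \emph{local soft theorem of order $\sigma$}.

Using $k^2=-\vec q^{\,2}$, we can split $R=R_++kR_-$, with $R_\pm$ polynomial in $\vec q$. The soft expansion of $\psi$ splits in the same way into a part that is \emph{even} in the energy $k$ at fixed $\vec k$ and a part that is \emph{odd}.

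\subsection{Dirac--Born--Infeld}

The Lagrangian is ${\cal L}=(w-1)/g$, with $w=\sqrt{1+g(\partial\phi)^2}$. The currents
\begin{equation}
j^\mu=\frac{\partial^\mu\phi}{w}\,,\qquad T^{\mu\nu}=w\,\delta^{\mu\nu}-\frac{g}{w}\,\partial^\mu\phi\,\partial^\nu\phi
\end{equation}
are conserved, and obey $T^{\mu\nu}\partial_\nu\phi=j^\mu$. With $X=(\tau,\vec x)$ and the null vector $Q=(-k,\vec q)$, it follows that
\begin{equation}
\partial_\mu\Big[e^{Q\cdot X}\big(j^\mu-\phi\,T^{\mu\nu}Q_\nu\big)\Big]=\frac gw\,e^{Q\cdot X}\,\phi\,(Q\cdot\partial\phi)^2\,.
\end{equation}
Integrating over space gives~\eqref{approx} with $\sigma=2$ and
\begin{equation}\label{Rdbi}
R^{\rm(dbi)}=k\phi\,(\gamma-1)+g\,\phi\,uJ\,,\qquad \gamma\equiv T^{\tau\tau}=\sqrt{\big(1+g(\nabla\phi)^2\big)\big(1-gJ^2\big)}\,.
\end{equation}
The two terms correspond to the temporal and spatial charges of~\cite{BJ}. Expanding both square roots, we find
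\begin{equation}\label{gamma}
[\gamma]_I=\sum g^{r+s}\,(2r-3)!!\,(2s-3)!!\,(2s-1)!!\;{\rm Hf}_A\,J_{B_1}\cdots J_{B_{2s}}\,.
\end{equation}
The sum is over subsets $A\subseteq I$ of size $2r\geq0$ and unordered partitions of $I\setminus A$ into $2s\geq0$ odd blocks. Here ${\rm Hf}_A$ is the sum over pairings of $A$ of $\prod\vec p_a\cdot\vec p_b$, and $(-1)!!=1$, $(-3)!!=-1$. The soft theorem is then
\begin{result}
\begin{equation}\label{dbisoft}
\psi^{\rm(dbi)}_{m+1}=-k\sum_a[\gamma]_{\hat a}+g\sum_{a<b}\vec k\cdot(\vec p_a+\vec p_b)\,J_{\hat a\hat b}+\cO(k^2)\,.
\end{equation}
\end{result}

\subsection{The special galileon}

Let $e_r$ be the elementary symmetric polynomials of the spatial Hessian $M_{ij}=\partial_i\partial_j\phi$, and define
\begin{equation}
\det(1+i\sqrt g\,M)=C+i\sqrt g\,S\,,\qquad C=\sum_{r\geq0}(-g)^re_{2r}\,,\qquad S=\sum_{r\geq0}(-g)^re_{2r+1}\,.
\end{equation}
The Lagrangian with at most one time derivative per field is\footnote{Galileon actions can always be made quadratic in $\phi'$~\cite{Sivanesan}. The kinetic term here is Solomon's metric on the space of positive Lagrangian submanifolds~\cite{Solomon,RS}. When taking real and imaginary parts we treat $g$ as positive. Every result is polynomial in $g$ at each order in the fields, and so holds for all $g$.}
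\begin{equation}\label{Lgal}
{\cal L}=\frac12\,C\phi'^2+V\,,\qquad V=-\phi\sum_{r\geq0}\frac{(-g)^r}{2r+2}\,e_{2r+1}\,.
\end{equation}
Its equation of motion is ${\rm Im}\det(\delta_{\mu\nu}+i\sqrt g\,\partial_\mu\partial_\nu\phi)=0$, which is that of the special galileon~\cite{HJ,Novotny}. For $d=3$ it agrees with the action used in~\cite{BJ}, up to spatial total derivatives.

The velocity is $\phi'=J/C$. The shift, galileon and special galileon symmetries are the first three orders in $Q$ of
\begin{equation}
\delta\phi=e^{Q\cdot X}\Big(1+\frac g2\,(Q\cdot\partial\phi)^2\Big)\,,\qquad Q\cdot\partial\phi=u-\frac{kJ}{C}\,.
\end{equation}
Integrating with respect to $J$ gives the momentum-dependent part of $Y$. The rest is supplied in Appendix~\ref{app}, where we prove that~\eqref{approx} holds with $\sigma=3$ and
\begin{equation}\label{Rgal}
R^{\rm(sgal)}=\frac g2\Big(u^2J-ku\,\frac{J^2}{C}+\frac{k^2}{3}\frac{J^3}{C^2}\Big)+k\phi\sum_{r\geq1}\frac{(-g)^r}{2r+1}\big(e_{2r}+u\,e_{2r-1}\big)\,.
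\end{equation}

To pass to momentum space we use $[e_r]_A=(-1)^rG_A$ for $|A|=r$. This implies
\begin{equation}\label{Cinv}
[C^{-j}]_A=(-g)^{|A|/2}\sum(-1)^r\,\frac{(j+r-1)!}{(j-1)!}\;G_{A_1}\cdots G_{A_r}\,,
\end{equation}
summed over unordered partitions of $A$ into $r$ nonempty even blocks. The last term of~\eqref{Rgal} is most easily evaluated from its variation~\eqref{dU}. With $x_a=\vec k\cdot\vec p_a$, we obtain
\begin{result}
\begin{equation}\label{galsoft}
\begin{aligned}
\psi^{\rm(sgal)}_{m+1}={}&-g\sum_{a<b}x_ax_b\,J_{\hat a\hat b}-\frac{gk}{2}\sum_ax_a\Big[\frac{J^2}{C}\Big]_{\hat a}-\frac{gk^2}{6}\Big[\frac{J^3}{C^2}\Big]_{1\cdots m}\\
&-k\,(-g)^{\frac{m-1}2}\Big(G_{\hat m}+\sum_{a\neq m}x_a\,G_{\hat a\hat m}\Big)+\cO(k^3)\,.
\end{aligned}
\end{equation}
\end{result}
\noindent The traceless part of the first term, and the term of order $k$ for $d=3$, correspond to the soft theorems of~\cite{BJ}. The terms proportional to $k\,k^i$ and $k^2$ are the missing temporal theorems.

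\paragraph{Four points:} We can test~\eqref{galsoft} on the coefficient found in~\cite{BJ},
\begin{equation}\label{gal4}
\psi_4=g\Big(\frac{2N_{123}}{E}+L_{123}\Big)\,,\qquad
\begin{aligned}
N_{123}&=P_1\cdot P_2\;P_2\cdot P_3\;P_3\cdot P_1\,,\\
L_{123}&=p_1G_{23}+p_2G_{13}+p_3G_{12}\,.
\end{aligned}
\end{equation}
Set $\vec p_1=\vec k$ and expand at fixed $\vec p_2,\vec p_3$, using $2P_2\cdot P_3=E(p_4-p_2-p_3)$ at $k=0$. The result is
\begin{equation}
\frac{\psi_4}{g}=k\big(G_{23}+x_2p_3^2+x_3p_2^2\big)+\sum_{{\rm cyc}(234)}\big(x_2x_3p_4-k\,x_2p_3p_4\big)+k^2p_2p_3p_4+\cO(k^3)\,,
\end{equation}
which matches every term of~\eqref{galsoft}.

\section{The wavefunction from soft limits}\label{sec:boot}

We now forget the actions, and ask which wavefunctions can obey a local soft theorem at all. Both the coefficients $\psi_n$ and the kernel $R$ are unknown.

\subsection{Bootstrap assumptions}\label{sec:assume}

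Fix $\sigma=2$ or $3$. Let $\psi_n$, for $n$ even, be Bose-symmetric, ${\rm O}(d)$-invariant functions of real momenta that sum to zero, with $\psi_2=-k$. We make four assumptions.
\begin{enumerate}
\item[\bf A1.] {\bf Smoothness.} Each $\psi_n$ is smooth at generic momenta. When one leg (for $n\geq4$) or two legs (for $n\geq6$) become soft, with the others generic, $\psi_n$ remains a smooth function of the independent momenta and of the soft energies. In particular, two soft expansions can be performed in either order.

\item[\bf A2.] {\bf A local soft theorem exists.} Equation~\eqref{soft} holds for all odd $m\geq3$, with some ${\rm O}(d)$-invariant kernel $R=R^{(3)}+R^{(5)}+\cdots$. The part $R^{(m)}$ has $m$ fields and weight $(\sigma-1)(m-1)+1$, where $k$, $\vec q$, $\nabla$ and $J$ have weight one and $\phi$ has weight zero.

\item[\bf A3.] {\bf The lower symmetries are plain shifts.} For $\sigma=2$ this means $R=\cO(k)$, which is the Adler zero. For $\sigma=3$ it means that $R$ is $k$ times a $J$-independent density, plus $\cO(k^2)$. This is the galileon soft theorem with its temporal charge unspecified.

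\item[\bf A4.] {\bf The highest temporal symmetry is not a plain shift.} The odd cubic kernel $kR_-^{(3)}$ depends on $J$, modulo integration by parts and $\cO(k^\sigma)$.
\end{enumerate}

The last assumption concerns a single number. Since $R^{(3)}_-$ has even weight $2\sigma-2$, reflection invariance allows it zero or two factors of $J$. For $\sigma=2$, the only term with two is $\phi J^2$. For $\sigma=3$, A3 requires a factor of $\vec q$, leaving $uJ^2$ and $\phi J\,\vec q\cdot\nabla J$. The second reduces to the first on integrating by parts. Thus
\begin{equation}\label{seed}
R_-^{(3)}=-\frac g2\,\chi J^2+(J\text{-independent})+\cO(k^{\sigma-1})\,,\qquad
\chi=\begin{cases}\phi&\sigma=2\,,\\ u&\sigma=3\,.\end{cases}
\end{equation}
This defines $g$, and A4 says that $g\neq0$.

The kernels~\eqref{Rdbi} and~\eqref{Rgal} satisfy A2--A4, with the same normalization of $g$. We check A1 for these theories in Section~\ref{sec:sing}, independently of the present section. There is therefore one solution for each $g$. From now on, $\delta\psi_n$ and $\delta R$ denote the difference between an arbitrary solution and this one. Our task is to show that they vanish.

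\subsection{Soft limits of polynomials}\label{sec:poly}

We need a few facts about polynomials in the energies and momenta of $m$ legs whose spatial momenta sum to zero. Any such polynomial can be written as
\begin{equation}\label{terms}
N=\sum_A N_A\prod_{a\in A}p_a\,,
\end{equation}
where $A$ runs over sets of legs and $N_A$ is a polynomial in the spatial momenta. For $m\geq3$, no nonempty product of distinct $\vec p_a^{\,2}$ is a perfect square. The energies are then independent square roots, and the decomposition is unique. We call the summands the \emph{terms} of $N$. For $m\geq4$ they have the following properties.

\begin{enumerate}
\item[(i)] \emph{$N=\cO(p_b^s)$ if and only if each term is, and the coefficient at order $s$ is then a polynomial.}

Take the lowest order in $\vec p_b$ present in any term. At that order, the hard energies are evaluated at $\vec p_b=0$. At least three hard legs remain, so their energies and $p_b$ are still independent, and different terms cannot cancel.

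\item[(ii)] \emph{A nonzero term that is $\cO(p_b^s)$ for $m-1$ of the legs has degree at least $s(m-1)$. At equality, it has degree exactly $s$ in each of them and contains no factor of the remaining energy.}

Eliminate the remaining spatial momentum. The other $m-1$ are then unconstrained, and each monomial has degree at least $s$ in each.

\item[(iii)] \emph{A Bose-symmetric $N$ of degree $m-1$ that is $\cO(p_b)$ for every leg vanishes.}

By (ii), $N$ contains no energies and is a symmetric multilinear form in $\vec p_1,\dots,\vec p_{m-1}$. It vanishes when these sum to zero. Taking them all proportional to one vector shows that the form vanishes on the diagonal, and hence identically.
\end{enumerate}

Let $r^{(m)}=[R^{(m)}]_{1\cdots m}$. This is a polynomial in $m+1$ legs, including the soft one, in which each $J$ has become $-p_a$. The decomposition~\eqref{terms} records which fields were $J$'s, so $r^{(m)}$ determines $\int\eqx R^{(m)}$. By (i), if $\delta r^{(m)}=\cO(k^\sigma)$ then $\delta R^{(m)}$ is equivalent to a density of order $k^\sigma$. It then drops out of~\eqref{soft} at every multiplicity, and we may set $\delta R^{(m)}=0$.

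\subsection{Commuting two soft limits}\label{sec:double}

So far, $\delta\psi_n$ could be an almost arbitrary function. We now show that the soft limits of $\psi_{n+2}$ force it to be rational. Suppose, for some $n\geq4$, that
\begin{equation}\label{hyp}
\delta\psi_m=0\quad\text{and}\quad \delta R_-^{(m)}\ \text{is independent of }J\,,\qquad\text{for all }m<n\,.
\end{equation}
Consider the odd part of the soft theorem for $\delta\psi_{n+2}$. A $J$-independent kernel with fewer than $n+1$ fields cannot absorb $n+1$ hard legs, and only the cubic kernel can contain $\psi_n$. There are therefore just two contributions, from $\delta r_-^{(n+1)}$ and from the $J^2$ term in~\eqref{seed}. At order $k^{\sigma-1}$ they sum to $kF$, where
\begin{equation}\label{F}
F=\Pi-g\sum_{a\neq b}\chi_a\,p_b\;\delta\psi_n\big(\vec p_a+\vec p_b,\{\vec p_e\}_{e\neq a,b}\big)\,.
\end{equation}
Here $\chi_a=1$ for $\sigma=2$ and $\chi_a=-\vec k\cdot\vec p_a$ for $\sigma=3$. The function $\Pi$ is the Taylor term of order $\sigma-2$ in $\vec k$ of $-\delta r_-^{(n+1)}$. It is a polynomial of total degree $(\sigma-1)n$. No hard energy gets differentiated in forming it, because by A3 the energy-dependent terms only start at this order.

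Now let a hard leg $c$ become soft, with momentum $\vec l$, and keep the part of $F$ that is even in $l$. By A3, the $l$-even part of $\delta\psi_{n+2}$ is $\cO(l^{\sigma-1})$. By A1, the same holds for $F$. The sum in~\eqref{F} contains three kinds of terms:
\begin{itemize}
\item Those with $b=c$ are odd in $l$.
\item Those with $a,b\neq c$ contain a soft limit of $\delta\psi_n$, so their even part is $\cO(l^{\sigma-1})$ by A3.
\item Those with $a=c$ add up to $\chi_c\,E\,\delta\psi_n+\cO(l^{\sigma-1})$, evaluated on the remaining $n$ legs.
\end{itemize}
The even part of $\Pi$ must therefore equal $g\,\chi_c\,E\,\delta\psi_n+\cO(l^{\sigma-1})$. Since $\chi_c$ is of order $l^{\sigma-2}$, this is a leading soft coefficient, and by (i) it is a polynomial. Using $g\neq0$, we conclude that
\begin{result}
\begin{equation}\label{rational}
E\,\delta\psi_n\ \text{ is a homogeneous polynomial of degree }\ (\sigma-1)(n-2)+2\,.
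\end{equation}
\end{result}
\noindent Notice that the total energy pole has appeared without being put in.

\subsection{Wavefunction coefficients}

We can now determine the coefficients and the kernel together, by induction on the multiplicity.

\paragraph{Four points:} The two solutions have the same $g$, so~\eqref{hyp} holds for $n=4$. Thus $N=E\,\delta\psi_4$ is a symmetric polynomial of degree $2\sigma$. By reflection invariance, its terms contain even numbers of energies. Label the soft leg by $0$, and let $\bar E=p_1+p_2+p_3$. The soft theorem reads
\begin{equation}\label{N4}
N=-k\,\bar E\,\delta r_--\big(\bar E\,\delta r_++k^2\delta r_-\big)+\cO(k^\sigma)\,,
\end{equation}
where $\delta r_-$ contains no energies and $\delta r_+=\cO(k^{\sigma-1})$. Comparing terms using (i), we see that
\begin{equation}\label{three}
N_{0123}\,,\qquad N_{12}\,,\qquad N_{01}-N_{02}\qquad\text{are all }\ \cO(k^{\sigma-1})\,.
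\end{equation}

The first has degree $2\sigma-4$ and is symmetric, so it vanishes by (ii). The second condition and Bose symmetry show that $N_{01}$ vanishes to order $\sigma-1$ in both $\vec p_2$ and $\vec p_3$. Its degree is $2\sigma-2$, so
\begin{equation}
N_{01}=\beta\,\vec p_2\cdot\vec p_3\quad(\sigma=2)\,,\qquad N_{01}=\beta\,p_2^2p_3^2+\tilde\beta\,G_{23}\quad(\sigma=3)\,.
\end{equation}
Exchanging legs $1$ and $2$ gives $N_{02}$. At $k=0$ we have $G_{13}=G_{23}$, and the third condition in~\eqref{three} sets $\beta=0$ in both cases. At the next order,
\begin{equation}
G_{13}-G_{23}=2\big(x_2\,p_3^2-x_3\,\vec p_2\cdot\vec p_3\big)+\cO(k^2)\,,
\end{equation}
so $\tilde\beta=0$ as well. Hence $N$ contains no energies, and $\delta r_-=\cO(k^{\sigma-1})$.

Equation~\eqref{N4} now says that $N=-\bar E\,\delta r_++\cO(k^\sigma)$. The polynomial $\delta r_+$ has odd degree, so its part of order $k^{\sigma-1}$ has the form $\sum_ap_at_a+p_1p_2p_3\,t$, with $t_a$ and $t$ free of energies. For the energies to cancel in $N$, we need $t_1+t_2+p_3^2\,t=0$ and its permutations. The solution is $t_1=\vec p_2\cdot\vec p_3\;t$, which gives
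\begin{equation}
N=-\sum_ap_a^2\,t_a+\cO(k^\sigma)=2\,t\,G_{12}+\cO(k^\sigma)\,.
\end{equation}
The coefficient $t$ has total degree $2\sigma-4$ and degree $\sigma-1$ in $\vec k$. For $\sigma=2$ it must vanish, and then $N=0$ by (ii). For $\sigma=3$ it is a multiple of $k^2$. The equality case of (ii) then shows that $N$ is exactly a multiple of $k^2G_{12}$. This is not Bose symmetric, as one sees by taking $\vec p_1$ parallel to $\vec p_2$ but not to $\vec k$. In both cases $\delta\psi_4=0$, and so $\delta R^{(3)}=0$.

\paragraph{The kernel at higher points:} Suppose now that $\delta\psi_m=0$ for $m\leq n$ and $\delta R^{(m)}=0$ for $m<n$, where $n\geq4$. The next soft theorem reduces to
\begin{equation}\label{next}
\delta\psi_{n+2}=-\delta r^{(n+1)}+\cO(k^\sigma)\,.
\end{equation}

For $\sigma=2$, write $\delta r^{(n+1)}=kT+k^iT_i+\cO(k^2)$. The coefficients are symmetric polynomials of degree $n$ in $n+1$ legs. By A1 they inherit the Adler zero of $\delta\psi_{n+2}$ on every hard leg, so they vanish by (iii).

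For $\sigma=3$, A3 allows us to write
\begin{equation}
\delta r_-^{(n+1)}=\rho+\cO(k)\,,\qquad \delta r_+^{(n+1)}=k^ik^jT_{ij}+\cO(k^3)\,.
\end{equation}
Both $\rho$ and $T_{ij}$ are symmetric polynomials in $n+1$ legs. The first has degree $2n$ and contains no energies, and the second has degree $2n-1$. If we instead make a leg $c$ soft first, with momentum $\vec l$, then $\delta\psi_{n+2}=-l\,\rho(\vec k,\dots)+\cO(l^2)$. Comparing the $k$-even parts of the two expansions gives
\begin{equation}\label{mixed}
k^ik^jT_{ij}=l\,\rho(\vec k,\dots)+\cO(l^2)+\cO(k^3)\,.
\end{equation}
The only energy on the right is $l$. By (i), the term of $T_{ij}$ labeled by $A$ is therefore $\cO(p_c^2)$ unless $A=\{c\}$. Every term thus vanishes quadratically on at least $n$ legs. Its degree is less than $2n$, so $T_{ij}=0$ by (ii).

Equation~\eqref{mixed} then says that $\rho$ vanishes to third order on each leg. Since $2n<3n$, (ii) gives $\rho=0$. What remains is $\delta r^{(n+1)}=k\,k^iT_i+\cO(k^3)$, with $T_i$ a polynomial of degree $2n-1$. But now $\delta\psi_{n+2}$ vanishes quadratically on every leg. By A1 so does $T_i$, and (ii) gives $T_i=0$.

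For both values of $\sigma$, we have found that $\delta R^{(n+1)}=0$.

\paragraph{The wavefunction at higher points:} By~\eqref{next}, $\delta\psi_{n+2}$ is now $\cO(k^\sigma)$ on every leg. In addition,~\eqref{hyp} holds with $n$ replaced by $n+2$, so $E\,\delta\psi_{n+2}$ is a polynomial of degree $(\sigma-1)n+2$. This is less than $\sigma(n+1)$, and (ii) gives $\delta\psi_{n+2}=0$. The induction is complete:
\begin{result}
For each $g\neq0$, assumptions A1--A4 have exactly one solution. For $\sigma=2$ it is the tree-level DBI wavefunction, with kernel~\eqref{Rdbi}. For $\sigma=3$ it is the tree-level special galileon wavefunction, with kernel~\eqref{Rgal}. The kernels are unique up to integration by parts and terms of order $k^\sigma$.
\end{result}
\noindent In particular, the temporal charges are fixed by consistency. This removes the obstacle noted in Appendix B.2 of~\cite{BJ}, where they could only be obtained from the action.

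\subsection{When soft limits are not enough}

The argument relied on a temporal soft theorem that depends on $J$. Three examples show what happens without one.

\paragraph{Degenerate kernels:} Take $\psi_4=(p_1p_2p_3p_4)^\sigma F(E)$, for any smooth function $F$, and let all higher coefficients vanish. This satisfies A1--A3 with $R=0$, so A4 cannot be dropped.

\paragraph{Spatial soft theorems only:} The spatial DBI charge is linear in $J$. It therefore commutes separately with each power of $J$ in the Hamiltonian $\int(1-\gamma)/g$. Changing the coefficient of $\int J^4\sqrt{1+g(\nabla\phi)^2}$ preserves the Adler zero and the spatial soft theorem, but shifts $\psi_4$ by a multiple of $p_1p_2p_3p_4/E$.

\paragraph{The nonlinear sigma model:} Here the broken generators commute to a flavor rotation. Let $\Sigma$ be the group-valued field, and add to the Lagrangian the time-dependent Skyrme term
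\begin{equation}
\lambda\,\tau^2\,{\rm Tr}\big[\Sigma^\dagger\partial_\mu\Sigma,\Sigma^\dagger\partial_\nu\Sigma\big]^2\,.
\end{equation}
The Lagrangian is still invariant under the axial transformation $\phi\to\phi+\xi(\phi)$, where $\xi=\xi_0+\cO(\phi^2)$. Its Noether current has $j^\tau=\xi\cdot J$ for every $\lambda$. The divergence of $e^{Q\cdot X}(j^\mu-Q^\mu\xi_0\cdot\phi)$ is $\cO(k)$ and at least cubic in the fields. Powers of $\tau$ do not affect the argument of Section~\ref{sec:charges}, so the soft theorem holds with the $\lambda$-independent kernel $(\xi-\xi_0)\cdot J$.

However, $\psi_4$ changes by a multiple of the Skyrme vertex divided by $E^3$, which has the same mass dimension as the original coefficient. The NLSM soft theorems, even taken at all multiplicities and combined with power counting, therefore do not fix the wavefunction. This fits with the observation of~\cite{delta} that the flat space and de Sitter NLSM have identical soft limits.

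\section{Recursion relations}\label{sec:rec}

Once the kernel is known, the consistency condition of Section~\ref{sec:double} computes the wavefunction. The equation it produces is the Hamilton--Jacobi equation $H=0$, where
\begin{equation}\label{H}
H^{\rm(dbi)}=\int\frac{1-\gamma}{g}\,,\qquad H^{\rm(sgal)}=\int\Big(\frac{J^2}{2C}-V\Big)\,.
\end{equation}
This equation also follows directly from the action, since $H$ is conserved and the solution decays. Recursion relations based on time translation invariance are familiar~\cite{ABP,CDM}. The new point is that here they follow from the soft theorems. The agreement of the two derivations also checks~\eqref{dbisoft} and~\eqref{galsoft} at every multiplicity.

\subsection{DBI}

Take the coefficient of $k$ in~\eqref{dbisoft} with $m=n+1$, and send $\vec p_c\to0$. The Adler zero requires the result to vanish. Each $[\gamma]_{\hat a}$ with $a\neq c$ does so by itself, which leaves $[\gamma]_{1\cdots n}=0$. The terms of~\eqref{gamma} with a block of size $n-1$ add up to $gE\psi_n$. Marking their omission by a prime, we get
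\begin{result}
\begin{equation}\label{dbirec}
E\,\psi_n^{\rm(dbi)}=-{\sum}'g^{r+s-1}(2r-3)!!\,(2s-3)!!\,(2s-1)!!\;{\rm Hf}_A\,J_{B_1}\cdots J_{B_{2s}}\,.
\end{equation}
\end{result}
\noindent At four points this gives
\begin{equation}
\begin{aligned}
E\psi_4&=g\Big({\rm Hf}_{1234}-\sum_{a<b}\vec p_a\cdot\vec p_b\prod_{c\neq a,b}p_c+3p_1p_2p_3p_4\Big)\\
&=g\big(P_1\cdot P_2\,P_3\cdot P_4+P_1\cdot P_3\,P_2\cdot P_4+P_1\cdot P_4\,P_2\cdot P_3\big)\,,
\end{aligned}
\end{equation}
in agreement with~\cite{BJ}.\footnote{Both this expression and~\eqref{dbisoft} give $\partial_k\psi_4=g\sum_{a<b}(\vec p_a\cdot\vec p_b+p_ap_b)$, summed over pairs of hard legs. The four-point temporal theorem is printed in~\cite{BJ} with the opposite overall sign.}

\subsection{Special galileon}

Take the terms proportional to $k\,k^i$ in~\eqref{galsoft}, with $m=n+1$ and $\vec p_m$ eliminated. Expand them to first order in another spatial momentum $\vec p_c$, keeping the part even in $p_c$. The galileon soft theorem requires the result to vanish. Only the terms with $a=c$ contribute, and they give
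\begin{equation}
\frac12\Big[\frac{J^2}{C}\Big]_{1\cdots n}=(-g)^{\frac n2-1}G_{1\cdots n-1}\,.
\end{equation}
The right side equals $[V]_{1\cdots n}$, so this is $H=0$. Isolating $\psi_n$, we find
\begin{result}
\begin{equation}\label{galrec}
E\,\psi_n^{\rm(sgal)}=\frac12{\sum}'\,[C^{-1}]_A\,J_{B_1}J_{B_2}-(-g)^{\frac n2-1}G_{1\cdots n-1}\,.
\end{equation}
\end{result}
\noindent The sum is over ordered splittings of the legs into an even set $A$, which may be empty, and odd sets $B_1,B_2$ of size at most $n-3$. The coefficients $[C^{-1}]_A$ are given by~\eqref{Cinv}.

\paragraph{Six points:} For $d=3$, the Gram determinants of four or more vectors vanish. The remaining terms of~\eqref{galrec} combine into a sum over the ten channels $I|\bar I$ with three legs on each side. Using~\eqref{gal4}, and writing $E_I=|\vec p_I|+\sum_{a\in I}p_a$, we obtain
\begin{equation}
\psi_6=\frac1E\sum_{I|\bar I}\big(J_I-gL_I\big)\big(J_{\bar I}-gL_{\bar I}\big)=\sum_{I|\bar I}\frac{4g^2N_IN_{\bar I}}{E\,E_IE_{\bar I}}\,.
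\end{equation}
This is the result that~\cite{BJ} derived from the cuts and the six-point amplitude.

\subsection{Singularities}\label{sec:sing}

Iterating either recursion shows that $\psi_n$ is a polynomial in the momenta, in the energies $|\vec p_B|$ of odd sets of legs, and in the factors
\begin{equation}
\frac{1}{|\vec p_{B_1}|+\cdots+|\vec p_{B_r}|}\,,
\end{equation}
where $B_1,\dots,B_r$ is a partition of the legs into at least four odd blocks. These are the total and partial energy poles.

This also proves that the two theories satisfy A1, using only $H=0$. Each block is either a single leg or has $3\leq|B|\leq n-3$. In the second case, if at most two legs are soft, both $B$ and its complement contain a hard leg. Then $\vec p_B$ stays away from zero, and $|\vec p_B|$ is smooth. Every denominator is a sum of nonnegative energies, some of which are hard, so it stays positive.

\section{Conclusions}\label{sec:concl}

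We have completed the soft theorems of the DBI and special galileon wavefunctions, and shown that the existence of soft theorems of this type characterizes the two theories. The poles, the cuts and the scattering amplitudes are then all consequences. The argument uses the whole tower of coefficients, since $\psi_n$ is fixed by the soft limits of $\psi_{n+2}$. It is restricted to tree level, to flat space, and to a single field with $\phi\to-\phi$ symmetry. Several extensions remain open:
\begin{itemize}
\item In the exceptional de Sitter theories of~\cite{BHJR}, commutators of the broken generators include the dilatation. At finite time we expect the analogue of~\eqref{rational} to be an ordinary differential equation in the overall scale of the momenta.
\item Beyond tree level, the $J^2$ term in the kernel contains a second functional derivative of $W$. The consistency condition should then become the Schr\"odinger equation. Establishing this requires control over renormalization and over soft loop momenta.
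\item The same method could be applied to several fields, to vectors, or to $\sigma>3$. It may be useful whenever two nonlinearly realized symmetries commute to a time translation.
\end{itemize}

\appendix
\section{Special galileon charges}\label{app}

In this Appendix we prove~\eqref{approx} for the kernel~\eqref{Rgal}.

\paragraph{Identities:} Define the matrices $\mathsf C=\partial C/\partial M$ and $\mathsf S=\partial S/\partial M$. They are symmetric, commute with $M$, and are divergence free. The adjugate of $1+i\sqrt gM$ is $\mathsf N=\mathsf S-i\mathsf C/\sqrt g$. Taking real and imaginary parts of $\mathsf N(1+i\sqrt gM)=C+i\sqrt gS$ gives
\begin{equation}\label{ids}
\mathsf CM=C-\mathsf S\,,\qquad \mathsf SM=S+\mathsf C/g\,.
\end{equation}
Write $v=\phi'=J/C$. The variation of $\int V$ with respect to $\phi$ is $-S$, so the equations of motion of~\eqref{Lgal} are
\begin{equation}\label{eom}
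C'=\partial_i(\mathsf C^{ij}\partial_jv)\,,\qquad Cv'=\mathsf C^{ij}\partial_iv\,\partial_jv-S\,.
\end{equation}
The second is the determinant equation quoted below~\eqref{Lgal}, expanded along its time row and column.

\paragraph{The momentum-independent part:} Let $\vec z=\vec x+i\sqrt g\,\nabla\phi$ and $\Omega=e^{\vec q\cdot\vec z}\det(1+i\sqrt gM)$. Under a change $\phi\to\phi+\eta$, this varies by $i\sqrt g\,\partial_i(e^{\vec q\cdot\vec z}\,\mathsf N^{ij}\partial_j\eta)$, which is a symmetric operator acting on $\eta$. It follows that $\Omega$ is a variational derivative. So is its part $\Omega_{\rm e}$ that is even in $\sqrt g$. The functional $U=\int_0^1\rd\lambda\int\phi\,\Omega_{\rm e}[\lambda\phi]$ therefore obeys
\begin{equation}\label{dU}
\frac{\delta U}{\delta\phi}=\Omega_{\rm e}=\eqx\big(C-g\,uS\big)+\cO(k^2)\,.
\end{equation}
Performing the $\lambda$ integral shows that, up to $\cO(k^3)$, $kU$ consists of $\int\eqx k\phi$ and the contribution of the last term of~\eqref{Rgal}. To this accuracy,
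\begin{equation}
Y=\int\eqx\,C\,h_v+kU\,,\qquad h(u,v)=\frac{v^2}2+\frac g2\Big(\frac{u^2v^2}{2}-\frac{kuv^3}{3}+\frac{k^2v^4}{12}\Big)\,,
\end{equation}
where subscripts on $h$ denote partial derivatives.

\paragraph{Conservation:} Differentiate the first term of $Y$ using~\eqref{eom}, and integrate the $C'$ term by parts. The terms quadratic in $\nabla v$ cancel. Using $\nabla u=Mq$ and the first identity in~\eqref{ids}, we are left with
\begin{equation}
\partial_\tau\!\int\eqx Ch_v=\int\eqx\Big(-h_v\;q\mathsf C\nabla v+h_{uv}\;q\mathsf S\nabla v-Sh_{vv}\Big)\,.
\end{equation}
Next substitute $h_v\nabla v=\nabla h-h_uMq$ and $h_{uv}\nabla v=\nabla h_u-h_{uu}Mq$. Integrating by parts again and applying~\eqref{ids} gives
\begin{equation}
\partial_\tau\!\int\eqx Ch_v=\int\eqx\Big[\Big(h-\frac{h_{uu}}g\Big)q\mathsf Cq-h_u\big(k^2C+2\,q\mathsf Sq\big)+S\big(k^2h_{uu}-h_{vv}\big)\Big]\,.
\end{equation}
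Since $u$ is of order $k$, we have $h-h_{uu}/g=\cO(k^2)$ and $h_u=\cO(k)$. The first two terms are thus $\cO(k^3)$. In the third,
\begin{equation}
k^2h_{uu}-h_{vv}=-1-\frac g2u^2+gkuv\,.
\end{equation}
The $gkuv$ term cancels against the second term of $kU'=k\int\eqx v\,(C-guS)+\cO(k^3)$. The first term of $kU'$ cancels against the leading $J$ term of $kY$. We arrive at
\begin{equation}
Y'-kY=-Z+\cO(k^3)\,,\qquad Z=\int\eqx S\Big(1+\frac g2u^2\Big)+k^2U\,.
\end{equation}

It remains to show that $Z=\cO(k^3)$. Since $Z$ vanishes at $\phi=0$, it is enough to check its variation:
\begin{equation}
\begin{aligned}
\frac{\delta Z}{\delta\phi}&=\mathsf S^{ij}\partial_i\partial_j\Big[\eqx\Big(1+\frac g2u^2\Big)\Big]-g\,\vec q\cdot\nabla\big(\eqx uS\big)+k^2\eqx C+\cO(k^3)\\
&=\eqx\Big[q\mathsf Sq+g\,qM(\mathsf SM-S)q+k^2C\Big]+\cO(k^3)\,.
\end{aligned}
\end{equation}
In the second line, the terms with three derivatives on one field have cancelled because $\mathsf S^{ij}\partial_i\partial_ju=\vec q\cdot\nabla S$. By~\eqref{ids}, the bracket equals $q(\mathsf S+\mathsf CM)q+k^2C=(\vec q^{\,2}+k^2)\,C=0$. This proves~\eqref{approx} with $\sigma=3$.

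\end{document}
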